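# GIBBS STRUCTURES CHARACTERIZED BY THE PREDICTION OF NEW SPECIES

Claude

*Autonomous unpublished manuscript*

Under a Gibbs-type prior, the number of distinct species in a sample is sufficient for predicting new species. We determine all exchangeable random partitions for which this number, together with the counts of the rare species, is sufficient. Apart from an explicit family with two atoms, they are the Gibbs-type partitions contaminated by dust. We find the exact range of definitions of "rare" for which this is true; it extends to half the sample size. We also treat one-step prediction and statistics containing the largest frequencies, and we describe the exchangeable partitions of $\mathbb N$ whose number of blocks is a Markov chain.

**1. Introduction.** Exchangeable random partitions model samples from populations with unknown species in ecology, genetics and linguistics; see [14]. A central task is to predict, from $n$ observations, the new species that further sampling will reveal. Classical estimators use the numbers $M_{i,n}$ of species seen exactly $i$ times. For example, the Good–Turing estimator [10] of the probability of a new species is $M_{1,n}/n$. In a Bayesian analysis, the prior determines which features of the sample matter.

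Lijoi, Prünster and Walker [12, Proposition 1] showed that, for the Gibbs-type partitions of Gnedin and Pitman [9], the number $K_n$ of distinct species is sufficient for predicting the number and the frequencies of new species. De Blasi et al. [6, Proposition 1] gave a converse, identifying Gibbs-type priors as the discrete species sampling models whose probability of a new species depends only on $n$ and $K_n$. Such characterizations go back to Johnson's sufficientness postulate; see [2, 15]. Camerlenghi, Corradin and Ongaro [4] then observed that adding a diffuse component to a Gibbs-type prior makes this probability a function of $(n,K_n,M_{1,n})$. One might therefore expect a hierarchy of larger and larger classes of priors, in which prediction depends on
$$T_n=(K_n,M_{1,n},\ldots,M_{r_n,n})\tag{1}$$
for larger and larger cutoffs $r_n$.

We prove that the hierarchy stops at $r_n=1$. The statistic (1) determines all the sample frequencies unless $r_n\le n/2-2$. If that inequality holds for all large $n$, sufficiency of $T_n$ already forces a contaminated Gibbs structure, with one explicit family of exceptions. Theorem 1 gives the necessary and sufficient condition on $(r_n)$ for this conclusion. No discreteness, positivity or product form is assumed.

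A different conditional property, concerning the deletion of a block, characterizes the two-parameter Poisson–Dirichlet family [8]. Sufficiency of $K_n$ for a mutation parameter is another distinct question, recently studied in [1]. Our proofs turn predictive sufficiency into an independence property of the frequencies. This property is related to those used in [8] and in neutrality characterizations of the Dirichlet distribution [5].

Section 2 introduces the relevant classes of partitions. Section 3 contains the characterizations and their sharpness, and answers a question of Nacu [13] for exchangeable partitions of $\mathbb N$. Section 4 applies the results to estimators of Good–Turing type. Auxiliary lemmas and all proofs are in the Appendix.

**2. Gibbs and contaminated Gibbs partitions.** Let $\Pi$ be an exchangeable random partition of $\mathbb N$ and $\Pi_n$ its restriction to $[n]=\{1,\ldots,n\}$. The *shape* of a partition of $[n]$ is its list $\lambda=(\lambda_1,\ldots,\lambda_j)$ of block sizes, taken up to order. We write $|\lambda|=\sum\lambda_i$, denote concatenation by commas, and let $e_i$ be the $i$th unit vector. The exchangeable partition probability function (EPPF) $p(\lambda)$ is the probability of any one partition of shape $\lambda$. It satisfies
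$$p(\lambda)=\sum_{i=1}^j p(\lambda+e_i)+p(\lambda,1).\tag{2}$$

By Kingman's representation [11, 14], $\Pi$ has random frequencies $P=(P_1\ge P_2\ge\cdots)$ with sum $\beta\le1$. Given $P$, the observations are independent. Each belongs to species $i$ with probability $P_i$, and with probability $1-\beta$ it is *dust*, that is, a species which never recurs. The EPPF and the law of $P$ determine each other. Species with $P_i>0$ are called *atoms*, and $\Pi$ is *proper* if $\beta=1$ almost surely.

Let $(x)_n=x(x+1)\cdots(x+n-1)$. Put $w_\sigma(\lambda)=\prod_i(1-\sigma)_{\lambda_i-1}$ for real $\sigma<1$, and $w_{-\infty}=1$. If $\lambda$ has $j$ entries and sum $n$, then
$$\sum_{i=1}^j w_\sigma(\lambda+e_i)=(n-j\sigma)\,w_\sigma(\lambda).\tag{3}$$
When $\sigma=-\infty$, we read $n-j\sigma$ as $j$ and $(n-j\sigma)_m$ as $j^m$.

DEFINITION 1. The partition $\Pi$ is *of Gibbs type* with index $\sigma\in[-\infty,1)$ if $p(\lambda)=V_{n,j}w_\sigma(\lambda)$ for all $\lambda$ with $j$ entries and sum $n$. It is *contaminated Gibbs* if there is a fixed $\sigma$ such that, conditionally on almost every positive value of $\beta$, the frequencies $P/\beta$ generate a Gibbs-type partition with index $\sigma$ and some weights $V_{n,j}(\beta)$.

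The second notion is the construction of [4], with $\beta$ random and the weights allowed to depend on it. The next definition accounts for priors with few atoms.

DEFINITION 2. For $k\ge2$, the class $\mathscr C_k$ consists of the partitions for which either $P_k=0$ almost surely or, conditionally on $P_k>0$, one of the following holds:

(a) $\Pi$ is contaminated Gibbs;

(b) $P_{k+1}=0$ almost surely and $(P_1,\ldots,P_k)/\beta$ is independent of $\beta$.

A partition which almost surely has infinitely many atoms thus belongs to $\mathscr C_k$ exactly when it is contaminated Gibbs.

**3. Sufficient statistics for new species.** Let $\mathcal N_{n,m}$ be the family of blocks of $\Pi_{n+m}$ that do not meet $[n]$. A function of the shape of $\Pi_n$ is called *sufficient* if it determines the conditional law of $\mathcal N_{n,m}$ given $\Pi_n$, for every $m$. By exchangeability, this is the same as determining the joint law of the number and the frequencies of the new species, which is the property studied in [12].

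Fix integers $r_n\ge1$ and define $T_n$ by (1). For $\ell\ge0$, let $T_n^\ell$ consist of $T_n$ and the $\ell$ largest block sizes of $\Pi_n$, padded with zeros if necessary. Taking $r_n=n$ removes any requirement at sample size $n$. Hence the results below also cover hypotheses imposed only at selected sample sizes.

We begin with the direct statement. For a contaminated Gibbs partition set
$$V^{(i)}_{n,j}=\mathbb E\big[\beta^{n-i}(1-\beta)^iV_{n-i,j-i}(\beta)\big],$$
with $0^0=1$, $V_{0,0}=1$ and $V_{n,0}=0$ for $n\ge1$.

PROPOSITION 1. *Let $\Pi$ be contaminated Gibbs. Let $\mathcal B$ be a family of $h$ disjoint nonempty subsets of $\{n+1,\ldots,n+m\}$, with sizes $\rho$, of which $v$ are singletons. On the event $\{K_n=j,\ M_{1,n}=u\}$,*
$$\mathbb P(\mathcal N_{n,m}=\mathcal B\mid\Pi_n)=w_\sigma(\rho)\,
\frac{\sum_{i=0}^u\sum_{l=0}^v\binom ui\binom vl\big(n-i-(j-i)\sigma\big)_{m-|\rho|}V^{(i+l)}_{n+m,j+h}}{\sum_{i=0}^u\binom uiV^{(i)}_{n,j}}.\tag{4}$$
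*In particular, $(K_n,M_{1,n})$ is sufficient. Moreover, $T_n^\ell$ is sufficient for every partition in $\mathscr C_{\ell+2}$.*

For $\beta=1$, formula (4) reduces to Proposition 1 of [12]. For constant $\beta$ and $m=1$, it gives the probability of a new species found in [4]. Our main result is the converse. Define
$$J=\{i\in\mathbb N:\ r_n<i\le n/2-1\text{ for some }n\}.$$

THEOREM 1. *Suppose that*
$$\sum_{i\in J}\frac1i=\infty.\tag{5}$$
*For an exchangeable random partition $\Pi$ of $\mathbb N$, the following are equivalent:*

(i) *$T_n$ is sufficient for every $n$;*

(ii) *for every $n$, $T_n$ is sufficient on the event $\{K_n=2\}$;*

(iii) *$(K_n,M_{1,n})$ is sufficient for every $n$;*

(iv) *either $\Pi$ is contaminated Gibbs, or $P_3=0$ almost surely and, given $P_2>0$, the ratio $P_1/\beta$ is independent of $\beta$.*

*If (5) fails, there is a partition which satisfies* (i) *but not* (iv).

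Condition (5) holds if $r_n\le n/2-2$ for all large $n$, since $J$ is then cofinite. It also holds if $r_n\le cn$ for some $c<1/2$ and infinitely many $n$. For proper partitions, Theorem 1 and (4) give the following.

COROLLARY 1. *Assume (5), and let $\Pi$ be proper with $\mathbb P(P_3>0)>0$. Then $T_n$ is sufficient for every $n$ if and only if $\Pi$ is of Gibbs type. In that case $K_n$ alone is sufficient.*

REMARK 1. Take $r_{2b}=b-2$ for large $b$, and $r_n=n$ otherwise. The only shapes which $T_n$ fails to distinguish are then $(b,b)$ and $(b+1,b-1)$. Thus a partition as in Corollary 1 is of Gibbs type as soon as these two samples give the same predictions of new species for all large $b$.

3.1. *One-step prediction and abundant species.* We now impose a condition only on the discovery probability
$$D_n=\mathbb P(K_{n+1}=K_n+1\mid\Pi_n),$$
and we also allow it to depend on the largest frequencies.

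THEOREM 2. *Let $\ell\ge0$ and $k=\ell+2$. Suppose that $n-kr_n\to\infty$ or, more generally, that*
$$\sum_{n:\ n-kr_n\ge C}\frac1n=\infty\qquad\text{for every }C.\tag{6}$$
*Then $D_n$ is a function of $T_n^\ell$ for every $n$ if and only if $\Pi\in\mathscr C_k$.*

*If $n-kr_n$ is bounded above, there is a proper partition with $k+2$ atoms, not in $\mathscr C_k$, for which $D_n$ is a function of $T_n^\ell$ for every $n$.*

REMARK 2. Theorem 2 gives the exact threshold whenever $n-kr_n$ has a finite or infinite limit. We do not have a necessary and sufficient condition covering the oscillating sequences that are unbounded above and violate (6). Theorem 1 has no such gap. The two thresholds are different: the eventual choice $r_n=\lfloor n/2\rfloor-2$ is enough for Theorem 1 but not for Theorem 2.

3.2. *The number of blocks as a Markov chain.* Nacu [13] characterized the Ewens partitions by independence of the increments of $(K_n)$, and asked for a description of the random partitions for which $(K_n)$ is a Markov chain. For exchangeable partitions of $\mathbb N$ the answer is as follows.

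THEOREM 3. *The following are equivalent:*

(i) *$(K_n)_{n\ge1}$ is a Markov chain, not necessarily homogeneous, in its own filtration;*

(ii) *$D_n$ is a function of $K_n$ for every $n$;*

(iii) *$K_n$ is sufficient for every $n$;*

(iv) *$\Pi$ is of Gibbs type, or $p(2,2)=0$, or $p(2,1,1)=0$.*

Here $p(2,2)=0$ means that there is at most one atom. The condition $p(2,1,1)=0$ means that, almost surely, $\Pi$ has at most two blocks or has only singletons.

For nondegenerate proper models, the equivalence of (ii) with the Gibbs form is the result of [6] recalled above. The exceptions cannot be omitted: two species with an arbitrary law for their proportions satisfy (ii). The step from (i) to (ii) uses the generating function of [13].

**4. Application to estimators of Good–Turing type.** Under the two-parameter Poisson–Dirichlet prior, Bayesian estimators of discovery probabilities are asymptotically related to smoothed Good–Turing estimators [7]. We can now identify the priors whose discovery probability depends exactly on the rare counts, without $K_n$. Write $\mathrm{PD}(\theta)$ for the law of the frequencies of the Ewens partition, whose EPPF is $\theta^j\prod_i\Gamma(\lambda_i)/(\theta)_n$. For $\theta=0$ this means a single atom.

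THEOREM 4. *Assume (6) with $k=2$. Then $D_n$ is a function of $(M_{1,n},\ldots,M_{r_n,n})$ for every $n$ if and only if there is a constant $\theta\in[0,\infty)$ such that $P/\beta$ has conditional law $\mathrm{PD}(\theta)$ given almost every positive value of $\beta$. In that case $D_n$ depends only on $n$ and $M_{1,n}$.*

For a proper partition this leaves only $D_n=\theta/(\theta+n)$. Hence no discrete prior has a discovery probability which is determined by $n$ and these rare counts and actually varies with the counts.

As an illustration of Theorem 2, take the equal mixture of the two-parameter Poisson–Dirichlet partitions with $(\sigma,\theta)=(0,1)$ and $(1/2,0)$. After the samples $(3,3)$ and $(4,2)$, the posterior odds of the first component are $64:27$ and $32:15$. The components have discovery probabilities $1/7$ and $1/6$, so $D_6$ equals $191/1274$ and $99/658$, respectively. These values differ, and so the mixture is not of Gibbs type. By Theorem 2, no fixed number of largest frequencies, together with $K_n$ and the counts up to any cutoff $r_n=o(n)$, determines $D_n$ for all large $n$.

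## APPENDIX

**A.1. Moment sequences.** We use the Müntz theorem [3]: for a set $I$ of positive integers and $c>0$, the span of $1$ and the powers $t^i$, $i\in I$, is dense in $C[0,c]$ if and only if $\sum_{i\in I}1/i=\infty$.

Let $\mathcal M$ be the set of sequences $z\mapsto\int t^z\eta(dt)$, $z=0,1,\ldots$, where $\eta$ is a finite signed measure on $(0,1]$.

LEMMA A.1. *The set $\mathcal M$ is closed under linear combinations and products. It contains $z\mapsto p(\lambda+zv)$ whenever $v$ is a vector of nonnegative integers with $v_i=0$ if $\lambda_i=1$. An element of $\mathcal M$ which vanishes on a set of positive integers with divergent sum of reciprocals vanishes identically.*

PROOF. Products correspond to multiplicative convolution of measures. For the second claim, fix a partition $\pi$ with block sizes $\lambda$. On $\{\Pi_{|\lambda|}=\pi\}$, let $Y_i$ be the frequency of the species forming its $i$th block. Then
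$$p(\lambda+zv)=\mathbb E\Big[\mathbf 1\{\Pi_{|\lambda|}=\pi\}\Big(\prod_iY_i^{v_i}\Big)^z\Big],$$
and $Y_i>0$ almost surely when $\lambda_i\ge2$. For the last claim, apply the Müntz theorem to $\eta-\eta((0,1])\delta_0$. $\square$

For a nonnegative sequence $x$ and $\rho=(\rho_1,\ldots,\rho_j)$, put $S_\rho(x)=\sum x_{i_1}^{\rho_1}\cdots x_{i_j}^{\rho_j}$, the sum being over distinct indices. Set $S_\varnothing=1$.

LEMMA A.2. *A finite signed measure on the set of pairs $(R,Z)$ with $R\ge0$, $Z_1\ge Z_2\ge\cdots\ge0$ and $R+\sum Z_i\le1$ is determined by the integrals of $R^zS_\rho(Z)$, where $z\ge0$ and all entries of $\rho$ are at least $2$.*

PROOF. The set is compact in the product topology. These functions span the algebra generated by $1$, $R$ and the power sums $\sum_iZ_i^e$, $e\ge2$. The generators are continuous, since $Z_i\le1/i$, and they separate points. The Stone–Weierstrass theorem applies. $\square$

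**A.2. From independence to the Gibbs form.** The last step of the next proof, in which a ratio of weights is shown to be affine, follows [9].

LEMMA A.3. *Let $c$ and $g$ be positive symmetric functions on $\mathbb N^2$ and $\mathbb N^3$. Suppose that*
$$\frac{c(a+1,b)+c(a,b+1)}{c(a,b)}\qquad\text{and}\qquad\frac{g(a,b,e)}{c(a,b)}$$
*depend on $(a,b)$ only through $a+b$. Then $c(a,b)=\gamma_{a+b}\,w_\sigma(a,b)$ for some $\sigma\in[-\infty,1)$ and positive constants $\gamma_N$.*

PROOF. Let $\xi(a,b)=c(a,b)/c(a+b-1,1)$. Using the hypothesis on $g$ twice gives
$$g(a,b,e)=\xi(a,b)\,\xi(a+b-1,e)\,g(a+b+e-2,1,1).$$
Since $g(a,b,2)=g(b,2,a)$, it follows that
$$\xi(a,b)\,\xi(a+b-1,2)=\xi(b,2)\,\xi(a,b+1).$$
Define $w(1)=1$ and $w(b+1)=w(b)/\xi(b,2)$. Starting from $\xi(a,1)=1$, induction on $b$ yields $\xi(a,b)=w(a)w(b)/w(a+b-1)$. Hence $c(a,b)$ is $w(a)w(b)$ times a function of $a+b$.

Put $t(a)=w(a+1)/w(a)$, so that $t(1)=1$. By the first hypothesis, $t(a)+t(b)$ depends only on $a+b$. Therefore $t(a)=1+\tau(a-1)$, and $\tau\ge0$ by positivity. If $\tau=0$, take $\sigma=-\infty$. Otherwise $w(a)=\tau^{a-1}w_\sigma(a)$ with $\sigma=1-1/\tau$. $\square$

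For distinct atoms $i_1,\ldots,i_k$, put $R=P_{i_1}+\cdots+P_{i_k}$ and $U=(P_{i_1},\ldots,P_{i_k})/R$. Let $Z$ be the ranked sequence of the other frequencies. Define the finite measure
$$\mu_k=\mathbb E\sum_{i_1,\ldots,i_k\text{ distinct}}P_{i_1}^2\cdots P_{i_k}^2\ \delta_{(U,R,Z)}.$$
It is symmetric in the coordinates of $U$, and under it $R$ and these coordinates are positive. We say that $\mu_k$ *factorizes* if it is the product of a measure for $U$ and a measure for $(R,Z)$.

For bounded measurable $H\ge0$, let $q_H(\lambda)=\mathbb E[H(\beta)S_\lambda(P)]$, and write $q=q_1$. For $\mathbf a\in\mathbb N^k$,
$$q_H(\mathbf a,\rho)=\int\prod_{l=1}^kU_l^{a_l-2}\ R^{|\mathbf a|-2k}\,S_\rho(Z)\,H\Big(R+\sum_iZ_i\Big)\,d\mu_k.\tag{7}$$
If all entries of $\lambda$ are at least $2$, then $q(\lambda)=p(\lambda)$. On $\{\beta>0\}$, let $p_\beta(\lambda)=\mathbb E[S_\lambda(P/\beta)\mid\beta]$ be the conditional EPPF of the normalized frequencies. Then
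$$q_H(\lambda)=\mathbb E\big[H(\beta)\,\beta^{|\lambda|}\,p_\beta(\lambda);\ \beta>0\big].\tag{8}$$

LEMMA A.4. *If $k\ge2$ and $\mu_k$ factorizes, then $\Pi\in\mathscr C_k$.*

PROOF. We may assume $\mu_k\ne0$ and condition on $P_k>0$, which only multiplies $\mu_k$ by a constant.

Suppose first that $P_{k+1}=0$ almost surely. Then $R=\beta$, and the weight defining $\mu_k$ is $\beta^{2k}\prod_lU_l^2$. Dividing by this weight preserves factorization and gives Definition 2(b).

Suppose now that $\mathbb P(P_{k+1}>0)>0$, so that $q$ is positive on sequences with $k+1$ entries. Let $\nu$ be the normalized marginal of $U$ and put $c(\mathbf a)=\int\prod_lU_l^{a_l-2}d\nu$. By (7),
$$q_H(\mathbf a,\rho)=c(\mathbf a)\,G_H(|\mathbf a|,\rho)\tag{9}$$
for some $G_H$. The function $c$ is symmetric and positive, and it is finite because $0<q(\mathbf a)\le1$. Since $\sum U_l=1$,
$$c(\mathbf a)=\sum_{l=1}^kc(\mathbf a+e_l).\tag{10}$$

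For $a+b=a'+b'$, $A\in\mathbb N^{k-2}$ and $e\in\mathbb N$, equation (9) gives
$$\frac{q(a,b,A,e)}{q(a',b',A,e)}=\frac{c(a,b,A)}{c(a',b',A)}.$$
The left side is symmetric in the entries of $(A,e)$, and the right side does not involve $e$. Hence the ratio depends on none of these entries. With $c_2(a,b)=c(a,b,1,\ldots,1)$, this says that $c(a,b,A)/c_2(a,b)$ depends on $(a,b)$ only through $a+b$.

By this fact, (9) and (10), Lemma A.3 applies to $c_2$ and $g(a,b,e)=q(a,b,e,1,\ldots,1)$, with $k-2$ ones. Let $\sigma$ be the resulting index. If $\lambda$ has at least $k$ entries, then $q_H(\lambda)/w_\sigma(\lambda)$ is unchanged when two entries $a,b$ are replaced by $a+b-1,1$. It therefore depends only on the sum and the length of $\lambda$. As $H$ is arbitrary, (8) shows that the same holds almost surely for $p_\beta(\lambda)/w_\sigma(\lambda)$.

It remains to remove the restriction on the length. Fix such a value of $\beta$ and work under the law $\mathbb P_\beta$ with EPPF $p_\beta$. For $n\le N$, consider
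$$\pi\mapsto\mathbb P_\beta(\Pi_n=\pi,\ K_N\ge k).$$
For $n=N$, this is $w_\sigma$ times a function of the number of blocks of $\pi$. By (3) and backward induction, the same is true for every $n\le N$. There are at least $k$ atoms, so $\mathbb P_\beta(K_N\ge k)\to1$ as $N\to\infty$. Thus $p_\beta$ is of Gibbs type with index $\sigma$. $\square$

The last lemma passes from one-step prediction to prediction over any horizon.

LEMMA A.5. *Let $\mathcal A$ be a set of finite sequences of positive integers, closed under increasing an entry by one. Suppose that $p(\mathbf a,\rho,1)=f(|\mathbf a|,\rho)\,p(\mathbf a,\rho)$ for all $\mathbf a\in\mathcal A$ and all $\rho$, including $\rho=\varnothing$. Then there are numbers $\kappa_N$ and $F(N,\rho)$ such that, for all $\mathbf a\in\mathcal A$ with sum $N$ and all $\rho$,*
$$\sum_ip(\mathbf a+e_i)=\kappa_N\,p(\mathbf a),\qquad p(\mathbf a,\rho)=F(N,\rho)\,p(\mathbf a).\tag{11}$$

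PROOF. The first identity is (2), with $\kappa_N=1-f(N,\varnothing)$. We prove the second by induction on $|\rho|$ and, for fixed $|\rho|$, on the smallest entry of $\rho$. The case $\rho=\varnothing$ is trivial. If the smallest entry is $1$, the hypothesis reduces the claim to a smaller sum.

Otherwise write $\rho=\rho'+e_l$, where $l$ is the position of a smallest entry. By (2),
$$p(\mathbf a,\rho)=p(\mathbf a,\rho')-\sum_ip(\mathbf a+e_i,\rho')-p(\mathbf a,\rho',1)-\sum_{l'\ne l}p(\mathbf a,\rho'+e_{l'}).$$
The first sum equals $F(N+1,\rho')\,\kappa_N\,p(\mathbf a)$. The sequences $(\rho',1)$ and $\rho'+e_{l'}$ have the same sum as $\rho$ and a smaller least entry. Every term on the right therefore has the required form. $\square$

**A.3. Proofs.**

PROOF OF PROPOSITION 1. Condition on $\beta$ and on which observations are dust. Only singletons can be dust, and the other observations form a Gibbs-type partition. Thus a shape $\lambda$ with $j$ entries, $u$ of them equal to $1$, has
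$$p(\lambda)=w_\sigma(\lambda)\sum_{i=0}^u\binom uiV^{(i)}_{n,j}.\tag{12}$$
For the joint probability with $\{\mathcal N_{n,m}=\mathcal B\}$, choose $i$ old singletons and $l$ new singletons to be dust. The $m-|\rho|$ additional observations outside $\mathcal B$ must join the other $j-i$ old blocks. By repeated use of (3), summing over their allocations contributes $(n-i-(j-i)\sigma)_{m-|\rho|}$. Division by (12) gives (4).

Now let $\Pi\in\mathscr C_k$ with $k=\ell+2$. The statistic $T_n^\ell$ determines the number and the total size of the blocks larger than $r_n$. If there are at most $\ell+1$ of them, it determines the shape. So we need only consider samples with at least $k$ nonsingleton blocks. Such samples imply $P_k>0$, and we may condition on this event.

In case (a) of Definition 2, apply (4). In case (b), all atoms have been seen and the $u$ singletons are dust. By independence, the likelihood of $\beta$ is proportional to $\beta^{n-u}(1-\beta)^u$. Given $\beta$, each further observation is independently a new singleton with probability $1-\beta$. Predictions therefore depend only on $n$ and $u$. $\square$

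PROOF OF THEOREM 1. Proposition 1 gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i)$\Rightarrow$(ii) is immediate.

Assume (ii). We show that $\mu_2$ factorizes, and may suppose $\mu_2\ne0$. Write $\omega=(R,Z)$, and let $\nu_\omega$ be the conditional law of $U$ given $\omega$ under $\mu_2$.

Take $a,b>r_n$ with $a+b=n$, a sequence $\rho$ with entries at least $2$, and $z\ge0$. Given a sample of shape $(a,b)$, the probability that $\mathcal N_{n,z+|\rho|}$ is a prescribed family with sizes $\rho$ equals
$$\frac1{p(a,b)}\int U_1^{a-2}U_2^{b-2}\,R^{n-4+z}S_\rho(Z)\,d\mu_2.$$
By (ii), this does not depend on the choice of $(a,b)$. Lemma A.2 and $R>0$ give a positive function $h_n$ such that
$$\int U_1^{a-2}U_2^{b-2}\,d\nu_\omega=p(a,b)\,h_n(\omega)\tag{13}$$
almost everywhere, for all these pairs.

Put $W=U_1U_2$ and $x_z(\omega)=\int W^zd\nu_\omega>0$. For $r_n<i\le n/2$, the function $W^{i-2}=W^{i-2}(U_1+U_2)^{n-2i}$ is a positive combination of the monomials in (13). Hence $x_{i-2}$ is a constant multiple of $h_n$. It follows that $x_{i-1}/x_{i-2}$ is almost everywhere constant for each $i\in J$.

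Thus, for $\omega,\omega'$ outside a single null set, the sequence
$$z\mapsto x_{z+1}(\omega)\,x_z(\omega')-x_z(\omega)\,x_{z+1}(\omega')$$
vanishes on $J-2$. It belongs to $\mathcal M$, so it vanishes identically by (5) and Lemma A.1. Since $x_0=1$, all moments of $W$ agree under $\nu_\omega$ and $\nu_{\omega'}$. These laws are symmetric in $(U_1,U_2)$, so they coincide. Therefore $\mu_2$ factorizes, and $\Pi\in\mathscr C_2$ by Lemma A.4.

The one-block partition is of Gibbs type with every index, and mixtures with a common index are again of Gibbs type. So in case (a) of Definition 2, the partition remains contaminated Gibbs when the conditioning on $P_2>0$ is removed. It is also contaminated Gibbs if $P_2=0$ almost surely. This proves (iv).

Suppose now that (5) fails, and let $I=J\cup(J+1)$. By the Müntz theorem, some nonzero finite signed measure $\eta$ on $[0,1/4]$ annihilates $1$, $t$ and $t^{i+1}$ for all $i\in I$. It cannot be concentrated at $0$. Hence $t\,\eta(dt)$ is a nonzero measure on $(0,1/4]$ of total mass zero. Its normalized positive and negative parts are distinct probability measures $\nu_+$ and $\nu_-$ with the same moments of every order in $I$.

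Consider the partition with exactly two atoms in which $\beta$ equals $1/3$ or $2/3$ with equal probabilities, and $W=P_1P_2/\beta^2$ has law $\nu_+$ or $\nu_-$, respectively. Suppose that a shape of positive probability shares its value of $T_n$ with another shape. It then consists of two entries $a,b>r_n$ and $u$ ones, and $n\ge2r_n+4$. This inequality implies that every integer in $(r_n,n/2]$ lies in $I$. The likelihood of $\beta$ is
$$\beta^{n-u}(1-\beta)^u\ \mathbb E\big[U_1^aU_2^b+U_1^bU_2^a\mid\beta\big],\qquad U=(P_1,P_2)/\beta.$$
The polynomial in brackets is a linear combination of the powers $W^i$ with $\min(a,b)\le i\le(a+b)/2$. Its conditional expectation is therefore the same for both values of $\beta$. The posterior of $\beta$ depends only on $n$ and $u$, and all new species are dust, so (i) holds.

However, $\mu_2$ does not factorize. Condition (iv) would imply (iii), and hence factorization by the first part of the proof with $r_n\equiv1$. So (iv) fails. $\square$

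PROOF OF THEOREM 2. The "if" part follows from Proposition 1. For the converse we may assume $\mu_k\ne0$.

*Step 1: removing the cutoff.* The sets summed over in (6) decrease with $C$. Hence there is one residue class $\varepsilon$ modulo $k$ on which the sum diverges for every $C$.

Take $a,b,a',b'\ge2$ with $a+b=a'+b'$, a vector $A\in\{2,3,\ldots\}^\ell$ and any $\rho$. Put $n=a+b+|A|+|\rho|$ and
$$\Delta=p(a,b,A,\rho,1)\,p(a',b',A,\rho)-p(a',b',A,\rho,1)\,p(a,b,A,\rho).$$
We claim that $\Delta=0$.

Suppose first that $n\equiv\varepsilon$ and that every entry of $A$ is at least $\max(a,b,a',b')$. Add $z$ to $a,b,a',b'$ and to every entry of $A$. The sample size becomes $n'=n+kz$. If $n'-kr_{n'}\ge n$, then $z\ge r_{n'}$, and the two shifted shapes have the same value of $T_{n'}^\ell$. The shifted $\Delta$ is then zero; this is also true if one of the shapes has probability zero. These values of $z$ have a divergent sum of reciprocals, so Lemma A.1 gives $\Delta=0$ at $z=0$.

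In general, add $z$ to $a$ and $a'$, and $kz$ to every entry of $A$. The preceding case applies for all large $z$ with $n+z\equiv\varepsilon$. A second use of Lemma A.1 proves the claim.

*Step 2: independence.* Let $\mathcal A=\{2,3,\ldots\}^k$. For fixed $\rho$, the formula in the proof of Lemma A.1 shows that $p(\mathbf a,\rho)$ is positive either for all $\mathbf a\in\mathcal A$ or for none. Elements of $\mathcal A$ with the same sum are connected by transfers between two entries. By Step 1, Lemma A.5 applies.

Write $N=2k+z$. By (7), the identities (11) give
$$\begin{aligned}\int\varphi(U)R^{z+1}d\mu_k&=\kappa_N\int\varphi(U)R^zd\mu_k,\\ \int\varphi(U)R^zS_\rho(Z)\,d\mu_k&=F(N,\rho)\int\varphi(U)R^zd\mu_k,\end{aligned}\tag{14}$$
where $\varphi$ is any monomial of degree $z$ and the entries of $\rho$ are at least $2$. Since $\sum U_l=1$, they hold for every polynomial $\varphi$ of degree at most $z$.

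Given a polynomial $\varphi$ of degree $d$, subtract a constant so that $\int\varphi(U)R^dd\mu_k=0$. By (14), $\int\varphi(U)R^zS_\rho(Z)\,d\mu_k=0$ for all $z\ge d$. Lemma A.1 extends this to all $z\ge0$. By Lemma A.2, the conditional mean of $\varphi(U)$ given $(R,Z)$ is zero. Every polynomial in $U$ thus has a constant conditional mean, so $\mu_k$ factorizes. Lemma A.4 gives $\Pi\in\mathscr C_k$.

*Step 3: sharpness.* Suppose that $n-kr_n\le C$ for all $n$, and choose an even integer $d\ge\max(C,4)$. Let $\psi\ne0$ be a smooth symmetric function with compact support in the open simplex $\{x\in(0,1)^{k+2}:\sum x_i=1\}$. Set
$$h=\prod_{i<j}(\partial_i-\partial_j)^d\,\psi.$$
The derivatives are tangent to the simplex, and $h$ is symmetric. Taking Fourier transforms shows that $h\ne0$. By integration by parts, $h$ is orthogonal to every monomial in which some two variables have total degree less than $d$.

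For small $\delta>0$, the function $1+\delta h$ is therefore a probability density with respect to the uniform law on the simplex. Let $p$ be the EPPF of these random frequencies, and let $p_0$ be the EPPF under the uniform law. The latter is of Gibbs type with index $-1$. The two laws of the ranked frequencies differ, so $p\ne p_0$. On the other hand, $p(\lambda)=p_0(\lambda)$ whenever the entries of $\lambda$ other than its $k$ largest have sum less than $d$.

A shape $\lambda$ which shares its value of $T_n^\ell$ with another shape has $k$ entries larger than $r_n$. The entries other than its $k$ largest then have sum at most $C-k$. Hence $p$ and $p_0$ agree at both $\lambda$ and $(\lambda,1)$. On these shapes the discovery probability is that of $p_0$, so it depends only on $n$ and $K_n$. Thus $D_n$ is a function of $T_n^\ell$.

Finally, this partition is proper and has $k+2$ atoms, so membership of $\mathscr C_k$ would make it of Gibbs type. Now $p$ and $p_0$ agree at $(2,2)$ and at every shape $(a,1,\ldots,1)$. For a Gibbs-type EPPF, the ratio $p(3,1)/p(2,2)$ determines the index, and the shapes $(a,1,\ldots,1)$ then determine the weights. This would give $p=p_0$, a contradiction. $\square$

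PROOF OF THEOREM 3. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.

Assume (i), and let $f(n,j)$ be the transition probability from $K_n=j$ to $j+1$, taken to be zero if $\mathbb P(K_n=j)=0$. Define a linear functional on homogeneous polynomials of degree $n-j$ in $j$ variables by
$$\Lambda\Big(\prod_ix_i^{\lambda_i-1}\Big)=p(\lambda,1)-f(n,j)\,p(\lambda).$$
Consider a path of $(K_1,\ldots,K_n)$ which ends at $j$ and has $g_l$ steps from $l$ to $l$. As in [13], the polynomial $\prod_{l=1}^j(x_1+\cdots+x_l)^{g_l}$ enumerates the partitions with this path, by block sizes in order of appearance. The Markov property says that $\Lambda$ annihilates it. These polynomials are all the monomials of degree $n-j$ in the variables $x_1+\cdots+x_l$, so they form a basis. Hence $\Lambda=0$, which is (ii).

Assume (ii), with $p(2,2)>0$ and $p(2,1,1)>0$. Lemma A.5 with $\mathcal A=\mathbb N^2$ gives (11). The formula in the proof of Lemma A.1 and (2) show that $p(a,b)>0$ and $p(a,1,1)>0$ for all $a,b\ge1$. Applying (11) twice shows that $p(a,b,e)$ is a positive multiple of $p(a+b+e-2,1,1)$. Thus Lemma A.3 applies with $c$ and $g$ both given by $p$. By (11), $p(\lambda)/w_\sigma(\lambda)$ is unchanged when two entries $a,b$ are replaced by $a+b-1,1$. So $\Pi$ is of Gibbs type, and (iv) follows.

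Finally assume (iv). For a Gibbs-type partition, (3) gives, as in [12] and with the notation of Proposition 1,
$$\mathbb P(\mathcal N_{n,m}=\mathcal B\mid\Pi_n)=\frac{V_{n+m,j+h}}{V_{n,j}}\,(n-j\sigma)_{m-|\rho|}\,w_\sigma(\rho).$$
If $p(2,2)=0$, then $n$ and $K_n$ determine the shape. If $p(2,1,1)=0$, they determine it unless $K_n=2$ and $n\ge4$, and in that case no new species can appear. In all three cases (iii) holds. $\square$

PROOF OF THEOREM 4. Suppose that the frequencies have the stated form. If $\theta=0$, then $n$ and $M_{1,n}$ determine the shape. If $\theta>0$, then $V_{n,j}^{(i)}$ is $\theta^j$ times a function of $(n,i)$. By (12), $D_n$ then depends only on $n$ and $M_{1,n}$.

Conversely, suppose that $D_n$ is a function of the rare counts. If $P_2=0$ almost surely, take $\theta=0$. Otherwise, the proof of Theorem 2 gives $\mu_2=\nu\otimes\mu'$, with $\nu$ a probability measure and $\mu'\ne0$.

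When $a,b>r_n$, the shapes $(a,b,\rho)$ and $(a+b,\rho)$ have the same rare counts. Apply the two shifts of Step 1 to this pair, shifting $a+b$ by the sum of the shifts of $a$ and $b$. This gives
$$p(a,b,\rho,1)\,p(a+b,\rho)=p(a+b,\rho,1)\,p(a,b,\rho)$$
for all $a,b\ge2$ and all $\rho$. Together with Step 1, it shows that Lemma A.5 applies to
$$\mathcal A=\{(a,b):a,b\ge2\}\cup\{(N):N\ge4\}.$$

Let $\mu''=\mathbb E\sum_iP_i^4\,\delta_{(P_i,Z)}$, where $Z$ lists the frequencies other than $P_i$. Both $\mu'$ and $\mu''$ satisfy (14) with $\varphi=1$, $k=2$ and the same constants. By Lemma A.2, $\mu'=C\mu''$ for some $C>0$. With $c(a,b)=\int U_1^{a-2}U_2^{b-2}d\nu$, equation (7) now gives
$$q_H(a,b,\rho)=C\,c(a,b)\,q_H(a+b,\rho)\qquad(a,b\ge1).\tag{15}$$
In particular,
$$q(a,b,e)=C^2\,c(a,b)\,c(a+b,e)\,q(a+b+e)>0.$$
By (10) and Lemma A.3, $c(a,b)=\gamma_{a+b}w_\sigma(a,b)$. The symmetry of $q(a,b,e)$ then forces $\gamma_Nw_\sigma(N)$ to be constant for $N\ge2$.

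For finite $\sigma$, equation (10) gives $\gamma_N=(N-2\sigma)\gamma_{N+1}$, while $w_\sigma(N+1)=(N-\sigma)w_\sigma(N)$. Hence $\sigma=0$. For $\sigma=-\infty$ the two factors would be $2$ and $1$, which is impossible. Therefore $C\,c(a,b)=\theta\,\Gamma(a)\Gamma(b)/\Gamma(a+b)$ for a constant $\theta>0$.

By (8) and repeated use of (15), almost surely on $\{\beta>0\}$,
$$p_\beta(\lambda)=\frac{p_\beta(n)}{\Gamma(n)}\,\theta^{j-1}\prod_{i=1}^j\Gamma(\lambda_i)$$
for every $\lambda$ with $j$ entries and sum $n$. Normalization identifies this as the Ewens EPPF with parameter $\theta$. $\square$
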